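\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\res}{\mathrm{F}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf A short proof of asymptotic completeness\\[4pt]
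for the massless spin-boson model}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the theorem of De Roeck, Griesemer and
Kupiainen that the weakly coupled massless spin-boson model is
asymptotically complete. The hypotheses are unchanged. The proof needs
no cluster expansion and no time-independent bound on the total number
of photons.
\end{abstract}

\section{Introduction}

The subject of this paper is Rayleigh scattering in the massless
spin-boson model, where an atom with finitely many levels exchanges
quanta (``photons'') with a scalar field. De Roeck, Griesemer and
Kupiainen \cite{DGK} proved that this model is asymptotically complete
at weak coupling if the Fermi Golden Rule makes every excited level
unstable. They start from long-time estimates obtained by cluster
expansions in \cite{DK1,DK2}. We derive the same theorem directly from
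the equations of motion.

The Hamiltonian is
\[
  H=H_\sys+H_\res+\la D\,\Phi(\phi)
  \qquad\text{on}\qquad
  \HH=\mathbb{C}^n\otimes\Gamma(L^2(\R^3)).
\]
Here $H_\sys$ and $D$ are Hermitian matrices, $H_\res$ is the energy of
free photons with dispersion $\omega(k)=|k|$, and $\Phi(\phi)$ is the
field operator. A typical form factor $\phi$ is smooth away from the
origin, vanishes for large $k$, and equals $|k|^{(\beta-1)/2}$ for
small $k$, where $\beta>0$ may be arbitrarily small. Then $H$ has a
ground state $\Psi_\gs$, and adding freely escaping photons to
$\Psi_\gs$ defines an isometry $W_+$ from Fock space into $\HH$.
Asymptotic completeness is the assertion that $W_+$ is onto.

Our starting point is that a crude estimate suffices. If
\begin{equation}\label{eq:goal}
  \|W_+^*\Psi\|\ge \tfrac12\|\Psi\|
\end{equation}
on a dense subspace, then no nonzero vector is orthogonal to the closed
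subspace $\Ran W_+$. Hence the errors in our description of the
dynamics need not vanish as $t\to\infty$. They only have to end up
below a small constant that is the same for all initial states.
Perturbation theory of second order is accurate enough for this.

To prove \eqref{eq:goal}, we label photons by the time at which they
pass the atom. Each time $T$ then splits the field into a past and a
future tensor factor. Let $\psi_t$ and $\gamma_t$ be the evolutions, in
the interaction picture, of a unit vector $\Psi$ and of $\Psi_\gs$. We
show three things.
\begin{enumerate}
\item There are arbitrarily late times $T$ at which, with probability
$1-O(|\la|^{1/2})$, the atom is in its lowest level and the future
factor is empty. Thus $\psi_T$ and $\gamma_T$ differ essentially only
in the past factor, and $\langle\psi_T,B\gamma_T\rangle$ is close to
$1$ for some contraction $B$ acting on that factor.
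\item After time $T$, the overlap $\langle\psi_t,B\gamma_t\rangle$
changes by $O(\la)$ in total.
\item As $t\to\infty$, this overlap tends to
$\langle W_+^*\Psi,B\Omega\rangle$, where $\Omega$ is the vacuum.
\end{enumerate}
Together these give \eqref{eq:goal}. The photons emitted before time
$T$, however many there are, are absorbed into $B$, and $B$ enters the
estimates only through its norm. This is why they need not be counted.
Apart from textbook facts about Fock space, the only result we quote is
the existence of $\Psi_\gs$, which is needed to state the theorem.

We finish with an account of earlier work and of the ideas we take from
it. Completeness was proved for a harmonically bound particle by Arai
\cite{Ar}, for perturbations of that model by Spohn \cite{Sp}, and for
massive bosons or an infrared cutoff in \cite{DG,FGS2}. G\'erard
\cite{Ge2} obtained partial results for massless bosons. For the
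spin-boson model, De Roeck and Kupiainen established relaxation to the
ground state and a time-independent photon bound \cite{DK1}, and then
propagation and soft photon bounds \cite{DK2}. All of these enter the
construction of an inverse wave operator in \cite{DGK}. Faupin and
Sigal \cite{FS} deduce completeness for a large class of models from a
time-independent photon bound, which for the spin-boson model is
supplied by the method of \cite{DK1}. Griesemer and Ku{\ss}maul
\cite{GK} simplify that deduction and weaken its hypothesis on the
photon number. The present argument replaces both halves of these
proofs, the cluster expansion and the construction of the inverse. It
does not reproduce the exponential photon bound or the rates of
convergence in \cite{DK1,DK2}.

Our labelling of photons is a translation representation in the sense
of Lax and Phillips \cite{LP}. It requires adding modes of negative
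frequency, a device of Jak\v{s}i\'c and Pillet \cite{JP} that was used
for massless scattering in \cite{Ge2}. The second order computation in
Section~\ref{sec:relax} is the one behind the weak coupling limit of
Davies \cite{Da}. An approximation of the state by a product of an
inner and an outer part also appears in \cite{DGK}, where it is derived
from the bounds just mentioned. That completeness can be read off from
the way a small system forgets its initial state is a theme of the
scattering theory of quantum Markov chains \cite{KM,GKL}, in which the
past decouples exactly. Finally, showing that no vector is orthogonal
to the scattering states, instead of inverting the wave operator, is
the strategy of Enss \cite{En}.

\section{Assumptions and Results}

\subsection{Notations}

Scalar products are antilinear in the first argument, and
$P^\perp=1-P$ for a projection $P$. The one-photon space is
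$\hh=L^2(\R^3,\dd k)$, in the momentum representation. On the symmetric
Fock space $\Gamma(\hh)$ we have the vacuum $\Omega$, the number
operator $N$, and the operators $a(f)$, $a^*(f)$ and
$\Phi(f)=a(f)+a^*(f)$, with $[a(f),a^*(f')]=\langle f,f'\rangle$. We
use the same symbols for other one-photon spaces and omit identity
factors in tensor products.

For $\Psi\in\Dom N^{1/2}$ and any orthonormal basis $(f_j)$ one has
$\sum_j\|a(f_j)\Psi\|^2=\|N^{1/2}\Psi\|^2$. So the antilinear map
$f\mapsto a(f)\Psi$ is Hilbert--Schmidt, of norm at most
$\|N^{1/2}\Psi\|$. In particular
\begin{equation}\label{eq:weak}
  a(f_t)\Psi\to0\quad\text{if $f_t$ is bounded and tends weakly to $0$.}
\end{equation}
The commutation relation also gives
\begin{equation}\label{eq:field}
  \|\Phi(f)\Psi\|\le 2\|a(f)\Psi\|+\|f\|\,\|\Psi\|.
\end{equation}
We put $\HH_\sys=\mathbb{C}^n$ and $\HH=\HH_\sys\otimes\Gamma(\hh)$.
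Initial states will be taken from the dense subspace
\[
  \DD=\bigcap_{\kappa>0}\Dom \e^{\kappa N}\subset\HH .
\]

\subsection{Model and Assumptions}

Let $H_\sys$ and $D$ be Hermitian matrices on $\HH_\sys$, let
$\la\in\R$, and set
\[
  H=H_\sys+H_\res+\la D\,\Phi(\phi),\qquad
  H_\res=\dd\Gamma(\omega),\quad \omega(k)=|k|.
\]
The following two assumptions are those of \cite{DGK}, where the form
factor is written $\hat\phi$. They are in force throughout.

\begin{assumption}[Infrared regularity]\label{ass:ir}
The function $\phi\in C^3(\R^3\setminus\{0\})$ has bounded support, and
for some $\beta>0$
\[
  |\partial_k^m\phi(k)|\le C|k|^{(\beta-1)/2-|m|},\qquad |m|\le3 .
\]
\end{assumption}

Decreasing $\beta$ preserves this condition, so we take $\beta<1$.
Since $\phi$ and $\phi/\omega$ belong to $\hh$, the interaction is
infinitesimally $H_\res$-bounded. Hence $H$ is self-adjoint on
$\Dom H_\res$ and bounded below. The spectral density
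\[
  J(\epsilon)=\int\delta(|k|-\epsilon)\,|\phi(k)|^2\,\dd k
\]
is continuous on $\R$, has compact support, and vanishes for
$\epsilon\le0$.

\begin{assumption}[Fermi Golden Rule]\label{ass:fgr}
The eigenvalues $e_0<\dots<e_{n-1}$ of $H_\sys$ are simple. For each
$j\ge1$ there is $l<j$ with
\[
  |D_{lj}|^2\,J(e_j-e_l)>0 .
\]
Matrix elements refer to an orthonormal eigenbasis
$\eta_0,\dots,\eta_{n-1}$ of $H_\sys$.
\end{assumption}

By iteration, this is equivalent to the formulation in \cite{DGK},
which asks for a descending chain of such transitions from each level
to $e_0$.\footnote{In the arXiv version of \cite{DGK} the argument of
the delta function has a misprinted sign. The difference of the two
levels is meant, as in \cite{DK1}.}

\subsection{Results}

We first collect what is needed to define the wave operators.

\begin{theorem}[\cite{BFS,Ge1}]\label{thm:gs}
If $\phi$ and $\phi/\omega$ belong to $\hh$, then
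$E_\gs=\inf\sigma(H)$ is an eigenvalue of $H$.
\end{theorem}

Fix a normalized eigenvector $\Psi_\gs$ for $E_\gs$. Its uniqueness
will not be used. The next two statements are standard; see
\cite{Fr,BHLMS,Hi} for bounds like the first and \cite{DG,FGS1} for the
second. Their short proofs are included in Appendix~\ref{app:gs}.

\begin{lemma}\label{lem:gs}
$\Psi_\gs\in\DD$.
\end{lemma}

\begin{theorem}\label{thm:wave}
For $f_1,\dots,f_m\in\hh$ the limits
\begin{multline}\label{eq:wave}
  W_\pm\, a^*(f_1)\cdots a^*(f_m)\Omega\\
  =\lim_{t\to\pm\infty}\e^{\ii t(H-E_\gs)}
  a^*(\e^{-\ii t\omega}f_1)\cdots a^*(\e^{-\ii t\omega}f_m)\Psi_\gs
\end{multline}
exist and define isometries $W_\pm:\Gamma(\hh)\to\HH$.
\end{theorem}

We can now state the main theorem of \cite{DGK}.

\begin{theorem}[Asymptotic completeness]\label{thm:ac}
Under Assumptions \ref{ass:ir} and \ref{ass:fgr} there exists
$\la_0>0$ such that
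\[
  \Ran W_\pm=\HH\qquad\text{whenever }0<|\la|\le\la_0 .
\]
\end{theorem}

\begin{remark}\label{rem:reversal}
As in \cite{DGK}, time reversal reduces both theorems to the case of
$W_+$. Let $\Theta$ be complex conjugation in the basis $(\eta_j)$ and
in momentum space. Then $\Theta H\Theta$ is the Hamiltonian with data
$\overline D,\overline\phi$, which satisfy the same assumptions.
Moreover $\Theta$ turns the limits \eqref{eq:wave} for $H$ as
$t\to-\infty$ into those for $\Theta H\Theta$ as $t\to+\infty$.
\end{remark}

\section{Technical tools}

From now on $0<|\la|\le1$ and $\Psi\in\DD$ is a unit vector.
\emph{The positive constants $C$ and $c$ depend only on $H_\sys$, $D$
and $\phi$.} In particular they are independent of $\la$ and of $\Psi$.
We use the interaction picture and write
\[
  U_t=\e^{\ii tH_\res}\e^{-\ii tH},\qquad
  \psi_t=U_t\Psi,\qquad
  \gamma_t=U_t\Psi_\gs=\e^{\ii t(H_\res-E_\gs)}\Psi_\gs .
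\]
By Lemma~\ref{lem:gs}, whatever is proved for $\psi_t$ also holds for
$\gamma_t$. The generator of $U_t$ is
\[
  L_t=H_\sys+\la D\,\Phi(g_t),\qquad g_t=\e^{\ii t\omega}\phi .
\]

Our first tool is the Heisenberg equation.

\begin{lemma}[Equations of motion]\label{lem:motion}
The curve $\psi_t$ lies in $\DD$, is $C^1$ in each of the norms
$\|\e^{\kappa N}\cdot\|$, and solves $\ii\dot\psi_t=L_t\psi_t$. If
$O_r$ is a $C^1$ family of matrices on $\HH_\sys$, or a fixed
polynomial in creation and annihilation operators, then
\begin{equation}\label{eq:heis}
  U_t^*O_t\psi_t-U_s^*O_s\psi_s
  =\int_s^tU_r^*\big(\dot O_r+\ii[L_r,O_r]\big)\psi_r\,\dd r .
\end{equation}
In particular, for $f\in\hh$,
\begin{equation}\label{eq:emit}
  a(f)\psi_t=U_t\,a(f)\Psi
  -\ii\la\int_0^t\langle f,g_s\rangle\,U_tU_s^*D\psi_s\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
If $\xi$ is a unit vector with $l$ photons, then
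$L_{t_1}\cdots L_{t_m}\xi$ has at most $l+m$ photons and norm at most
$C^m\sqrt{(l+m)!/l!}\le C^m2^{(l+m)/2}\sqrt{m!}$. Time ordering
contributes a factor $|t|^m/m!$. So the Dyson series for
$\ii\dot\zeta_t=L_t\zeta_t$, $\zeta_0=\Psi$, and its termwise
derivative converge in each norm $\|\e^{\kappa N}\cdot\|$, locally
uniformly in $t$.

Now let $\zeta_r$ be any curve that is $C^1$ in these norms. For
$\xi\in\Dom H$ we have $\ii\partial_rU_r\xi=L_rU_r\xi$, and $L_r$ is
symmetric on $\Dom\Phi(g_r)$. Differentiating
$\langle U_r\xi,\zeta_r\rangle$ therefore gives
\[
  U_t^*\zeta_t-U_s^*\zeta_s
  =\int_s^tU_r^*(\dot\zeta_r+\ii L_r\zeta_r)\,\dd r .
\]
This identifies the sum of the Dyson series with $\psi_t$. Taking
$\zeta_r=O_r\psi_r$ yields \eqref{eq:heis}, and \eqref{eq:emit} follows
from $\ii[L_r,a(f)]=-\ii\la\langle f,g_r\rangle D$.
\end{proof}

Our second tool is the translation representation. Let
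$\kk=L^2(\R;L^2(S^2))$. By Plancherel's theorem, the map sending
$f\in\hh$ to the function
\begin{equation}\label{eq:embed}
  (x,\sigma)\mapsto\frac1{\sqrt{2\pi}}\int_0^\infty
  \e^{-\ii\epsilon x}\,\epsilon f(\epsilon\sigma)\,\dd\epsilon
\end{equation}
is an isometry into $\kk$. We use it to regard $\hh$ as a subspace of
$\kk$, with orthogonal projection $p:\kk\to\hh$. Then
$\e^{\ii t\omega}$ is the restriction to $\hh$ of the translation
$(\tau_tf)(x)=f(x-t)$, and $\tau_t\to0$ weakly as $|t|\to\infty$. With
$g=g_0$ we have
\begin{equation}\label{eq:translate}
  g_t=\tau_tg,\qquad
  \gamma_t=\e^{-\ii tE_\gs}\,\Gamma(\tau_t)\Psi_\gs .
\end{equation}

For $T\in\R$ let $1_{<T}$ and $1_{>T}$ denote multiplication by the
indicators of $\{x<T\}$ and $\{x>T\}$. Let $\FF_{<T}$ and $\FF_{>T}$ be
the Fock spaces over their ranges, with number operators $N_{<T}$ and
$N_{>T}$. These are the past and future factors of the introduction:
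\begin{equation}\label{eq:split}
  \HH\subset\HH_\sys\otimes\Gamma(\kk)
  \cong\FF_{<T}\otimes\HH_\sys\otimes\FF_{>T}.
\end{equation}
No dynamics on the larger space is needed. For $f\in\kk$ we have
$a(f)=a(pf)$ on $\DD$ and $\langle f,g_s\rangle=\langle pf,g_s\rangle$.
Hence \emph{\eqref{eq:emit} holds for all $f\in\kk$}.

The last tool says that at time $t$ the atom interacts mainly with
photons near $x=t$. It concerns the function $g$ alone and is proved in
Appendix~\ref{app:decay}.

\begin{lemma}[Decay of the coupling function]\label{lem:decay}
For $u\ge0$,
\begin{align}
  \|1_{<-u}\,g\|+\|1_{>u}\,g\|&\le C(1+u)^{-1-\beta/2},\label{eq:tail}\\
  \int_\R|\langle1_{<-u}\,g,g_s\rangle|\,\dd s&\le C(1+u)^{-1-\beta/2}.
  \label{eq:cross}
\end{align}
The function
$h(u)=\langle g_u,g\rangle=\int\e^{-\ii u\epsilon}J(\epsilon)\,\dd\epsilon$
satisfies
\begin{equation}\label{eq:h}
  \int_\R(1+|u|)^{1/2}|h(u)|\,\dd u<\infty .
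\end{equation}
\end{lemma}

\section{Approximate local relaxation}\label{sec:relax}

Let $P_0=|\eta_0\rangle\langle\eta_0|$. In terms of \eqref{eq:split},
define
\[
  Q_T=1\otimes P_0\otimes|\Omega\rangle\langle\Omega| .
\]
This projection requires the atom to be in its lowest level and the
future to be empty. It puts no condition on the past.

\begin{proposition}[Approximate local relaxation]\label{prop:relax}
\[
  \liminf_{T\to\infty}\|Q_T^\perp\psi_T\|^2\le C|\la|^{1/2}.
\]
\end{proposition}

\begin{proof}
Since $Q_T^\perp\le N_{>T}+P_0^\perp$, we may treat the field and the
atom separately.

\emph{The field.} In \eqref{eq:emit}, take $t=T$ and let $f$ run
through an orthonormal basis of $\Ran1_{>T}$. The triangle inequality
in $\ell^2(\mathbb N;\HH)$ gives
\[
  \|N_{>T}^{1/2}\psi_T\|\le\|N_{>T}^{1/2}\Psi\|
  +|\la|\,\|D\|\int_0^T\|1_{>T-s}\,g\|\,\dd s .
\]
The first term tends to zero by dominated convergence, and the integral
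is bounded by \eqref{eq:tail}. Hence
$\limsup_{T\to\infty}\langle\psi_T,N_{>T}\psi_T\rangle\le C\la^2$.

\emph{The atom.} The idea is that an excited atom loses energy at a
definite rate, and cannot do so forever. For a Hermitian matrix $X$ put
$\langle X\rangle_t=\langle\psi_t,X\psi_t\rangle$. Then
\[
  \frac{\dd}{\dd t}\langle X\rangle_t
  =\langle\ii[H_\sys,X]\rangle_t
  +2\la\re\langle\psi_t,\ii[D,X]\,a(g_t)\psi_t\rangle .
\]
Define the matrices
\begin{equation}\label{eq:K}
  D(u)=\e^{-\ii uH_\sys}D\,\e^{\ii uH_\sys},\qquad
  K=\int_0^\infty h(u)D(u)\,\dd u .
\end{equation}
Lemma~\ref{lem:markov} below lets us replace $a(g_t)\psi_t$ by
$-\ii\la K\psi_t$. With $M(X)=[D,X]K+([D,X]K)^*$, it gives
\begin{equation}\label{eq:master}
  \limsup_{t\to\infty}\Big|\frac{\dd}{\dd t}\langle X\rangle_t
  -\big\langle\ii[H_\sys,X]+\la^2M(X)\big\rangle_t\Big|
  \le C\|X\|\,|\la|^{5/2}.
\end{equation}
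By Fourier inversion,
$2\re\int_0^\infty\e^{\ii u\epsilon}h(u)\,\dd u=2\pi J(\epsilon)$. The
diagonal entries of $M(H_\sys)$ are therefore
\[
  M(H_\sys)_{jj}=2\re\sum_l(e_l-e_j)D_{jl}K_{lj}
  =-2\pi\sum_{l<j}(e_j-e_l)\,|D_{lj}|^2J(e_j-e_l).
\]
By Assumption~\ref{ass:fgr}, the diagonal part of $M(H_\sys)$ is at
most $-cP_0^\perp$. Because the $e_j$ are distinct, the off-diagonal
part equals $\ii[H_\sys,Y]$ for a Hermitian matrix $Y$ independent of
$\la$. The choice $X=H_\sys-\la^2Y$ cancels it:
\[
  \ii[H_\sys,X]+\la^2M(X)\le-c\la^2P_0^\perp+C\la^4 .
\]
The function $\langle X\rangle_t$ is bounded, so the upper limit of its
derivative cannot be negative. Now \eqref{eq:master} yields
\[
  0\le\limsup_{t\to\infty}\frac{\dd}{\dd t}\langle X\rangle_t
  \le-c\la^2\liminf_{t\to\infty}\langle P_0^\perp\rangle_t
  +C|\la|^{5/2}.
\]
As $\la\ne0$, we get
$\liminf_{t\to\infty}\langle P_0^\perp\rangle_t\le C|\la|^{1/2}$.
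\end{proof}

\begin{lemma}\label{lem:markov}
With $K$ as in \eqref{eq:K},
\[
  \limsup_{t\to\infty}\|a(g_t)\psi_t+\ii\la K\psi_t\|\le C|\la|^{3/2}.
\]
\end{lemma}

\begin{proof}
For $f=g_t$, formula \eqref{eq:emit} reads
\begin{equation}\label{eq:memory}
  a(g_t)\psi_t=U_t\,a(g_t)\Psi
  -\ii\la\int_0^th(u)\,U_tU_{t-u}^*D\psi_{t-u}\,\dd u .
\end{equation}
The first term tends to zero by \eqref{eq:weak}. Hence
\eqref{eq:field} and \eqref{eq:h} give
\[
  \limsup_{t\to\infty}\|\Phi(g_t)\psi_t\|\le C .
\]
Fix $u\ge0$ and apply \eqref{eq:heis} with $s=t-u$ and $O_r=D(r-s)$.
Since $\dot O_r+\ii[L_r,O_r]=\ii\la[D,O_r]\Phi(g_r)$, we find
\[
  \delta_t(u):=\|U_tU_{t-u}^*D\psi_{t-u}-D(u)\psi_t\|
  \le C|\la|\int_{t-u}^t\|\Phi(g_r)\psi_r\|\,\dd r .
\]
We also have $\delta_t(u)\le2\|D\|$ for all $t$ and $u$. Thus
\[
  \limsup_{t\to\infty}\delta_t(u)\le C\min\{1,|\la|u\}
  \le C(|\la|u)^{1/2}.
\]
By Fatou's lemma, with the majorant $2\|D\|\,|h|$, and by \eqref{eq:h},
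\[
  \limsup_{t\to\infty}\int_0^t|h(u)|\,\delta_t(u)\,\dd u
  \le C|\la|^{1/2}.
\]
Insert this in \eqref{eq:memory} and use $\int_t^\infty|h|\to0$.
\end{proof}

\section{Proof of the main result}

We compare $\psi_t$ with $\gamma_t$ by means of bounded operators $B$
on $\FF_{<T}$, which act on \eqref{eq:split} as $B\otimes1\otimes1$.
Two properties of the resulting overlap are needed.

\begin{proposition}[Decoupling of the past]\label{prop:decouple}
There is $T_0$, depending on $\Psi$ and $\la$, such that for all
$t\ge T\ge T_0$ and all contractions $B$ on $\FF_{<T}$,
\[
  |\langle\psi_t,B\gamma_t\rangle-\langle\psi_T,B\gamma_T\rangle|
  \le C|\la| .
\]
\end{proposition}

\begin{proposition}[Limit of the overlap]\label{prop:limit}
For every $T$ and every bounded operator $B$ on $\FF_{<T}$,
\[
  \lim_{t\to\infty}\langle\psi_t,B\gamma_t\rangle
  =\langle W_+^*\Psi,B\Omega\rangle ,
\]
the right side being a scalar product in $\Gamma(\kk)$.
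\end{proposition}

These are proved in Sections \ref{sec:decouple} and \ref{sec:limit}.
First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Since $Q_T=\Gamma(\tau_T)Q_0\Gamma(\tau_T)^*$, formula
\eqref{eq:translate} shows that $\|Q_T^\perp\gamma_T\|$ does not depend
on $T$. Applying Proposition~\ref{prop:relax} to $\Psi$ and to
$\Psi_\gs$, we therefore find a single time $T\ge T_0$ with
\[
  \nu:=\max\big\{\|Q_T^\perp\psi_T\|^2,\|Q_T^\perp\gamma_T\|^2\big\}
  \le C|\la|^{1/2}.
\]
Write
\[
  Q_T\psi_T=\chi\otimes\eta_0\otimes\Omega,\qquad
  Q_T\gamma_T=\chi'\otimes\eta_0\otimes\Omega
\]
with $\chi,\chi'\in\FF_{<T}$, and let $B=|\chi\rangle\langle\chi'|$.
This is a contraction that commutes with $Q_T$, so
\[
  |\langle\psi_T,B\gamma_T\rangle|
  \ge\|\chi\|^2\|\chi'\|^2-\|Q_T^\perp\psi_T\|\,\|Q_T^\perp\gamma_T\|
  \ge(1-\nu)^2-\nu\ge1-3\nu .
\]
Propositions \ref{prop:decouple} and \ref{prop:limit} now give
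\[
  \|W_+^*\Psi\|\ge|\langle W_+^*\Psi,B\Omega\rangle|
  \ge1-3\nu-C|\la|\ge1-C|\la|^{1/2}.
\]
The last constant is independent of $\Psi$ and $\la$. Choose
$\la_0\in(0,1]$ with $C\la_0^{1/2}\le1/2$. For $0<|\la|\le\la_0$,
inequality \eqref{eq:goal} then holds on $\DD$, and by continuity on
$\HH$. So $(\Ran W_+)^\perp=\ker W_+^*=\{0\}$. The range of an isometry
is closed, hence $\Ran W_+=\HH$. After decreasing $\la_0$ if necessary,
Remark~\ref{rem:reversal} gives the same for $W_-$.
\end{proof}

\section{Decoupling of the past}\label{sec:decouple}

This section contains the proof of Proposition~\ref{prop:decouple}. Put
$f_t=1_{<T}\,g_t$. On $\DD$ we have
\[
  L_t=\big(H_\sys+\la D\,\Phi(1_{>T}\,g_t)\big)+\la D\,\Phi(f_t).
\]
The operator in brackets is symmetric on $\Dom\Phi(1_{>T}\,g_t)$ and
acts on the last two factors of \eqref{eq:split}. Thus $B$ preserves
its domain and commutes with it. Only the last term contributes to the
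derivative of the overlap:
\[
  \frac{\dd}{\dd t}\langle\psi_t,B\gamma_t\rangle
  =\ii\la\langle D\Phi(f_t)\psi_t,B\gamma_t\rangle
  -\ii\la\langle\psi_t,BD\Phi(f_t)\gamma_t\rangle .
\]
It is therefore enough to show that
\begin{equation}\label{eq:cook}
  \limsup_{T\to\infty}\int_T^\infty\|\Phi(f_t)\psi_t\|\,\dd t\le C ,
\end{equation}
since the same bound for $\gamma_t$ is a special case.

By \eqref{eq:field} and \eqref{eq:emit},
\[
  \|\Phi(f_t)\psi_t\|\le\|f_t\|
  +2\|D\|\int_\R|\langle f_t,g_s\rangle|\,\dd s+2\|a(f_t)\Psi\| .
\]
Set $t=T+u$, so that $f_t=\tau_{T+u}(1_{<-u}\,g)$. By \eqref{eq:tail}
and \eqref{eq:cross}, the first two terms are at most
$C(1+u)^{-1-\beta/2}$, which is integrable over $u\ge0$. For fixed $u$,
the third term tends to zero as $T\to\infty$, by \eqref{eq:weak}. It is
bounded by $C(1+u)^{-1-\beta/2}\|N^{1/2}\Psi\|$, so its integral over
$u$ also tends to zero. This proves \eqref{eq:cook}. \qed

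\section{Limit of the overlap}\label{sec:limit}

It remains to prove Proposition~\ref{prop:limit}. We first observe that
\begin{equation}\label{eq:poly}
  \lim_{t\to\infty}\langle\psi_t,A\gamma_t\rangle
  =\langle W_+^*\Psi,A\Omega\rangle
\end{equation}
for every polynomial $A$ in the operators $a^*(f)$, $f\in\kk$. If all
the $f$ lie in $\hh$, this holds because \eqref{eq:wave} says that
$U_t^*A\gamma_t\to W_+A\Omega$. In general, neither side changes when
each $f$ is replaced by $pf$. Indeed, the projection $\Gamma(p)$ fixes
$\psi_t$, $\gamma_t$, $W_+^*\Psi$ and $\Omega$, and
$\Gamma(p)a^*(f)=a^*(pf)\Gamma(p)$.

Next, the photons of $\gamma_t$ eventually leave the past factor. Let
$\Pi=|\Omega\rangle\langle\Omega|\otimes1\otimes1$ in \eqref{eq:split}.
By \eqref{eq:translate} and dominated convergence,
\[
  \|\Pi^\perp\gamma_t\|^2\le\langle\gamma_t,N_{<T}\gamma_t\rangle
  =\langle\Psi_\gs,N_{<T-t}\Psi_\gs\rangle\to0
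  \qquad(t\to\infty).
\]
As $N$ commutes with $\Pi$ and with $\Gamma(\tau_t)$, it follows that
for every $m$
\begin{equation}\label{eq:leave}
  \|(N+1)^m\Pi^\perp\gamma_t\|^2
  \le\|(N+1)^{2m}\Psi_\gs\|\,\|\Pi^\perp\gamma_t\|\to0 .
\end{equation}

Now let $A$ be a polynomial in the $a^*(f)$ with $f\in\Ran1_{<T}$. Then
$B-A$ acts on $\FF_{<T}$ alone, so
$\|(B-A)\Pi\gamma_t\|\le\|(B-A)\Omega\|$. Also
$(B-A)\Pi^\perp\gamma_t\to0$ by \eqref{eq:leave}. Together with
\eqref{eq:poly} this gives
\[
  \limsup_{t\to\infty}
  |\langle\psi_t,B\gamma_t\rangle-\langle W_+^*\Psi,B\Omega\rangle|
  \le2\|B\Omega-A\Omega\| .
\]
The vectors $A\Omega$ are dense in $\FF_{<T}$, so the right side can be
made arbitrarily small. \qed

\appendix

\section{Decay estimates}\label{app:decay}

We prove Lemma~\ref{lem:decay}. Write $|\cdot|$ and $(\cdot,\cdot)$ for
the norm and scalar product of $L^2(S^2)$, and let
$\mu=(1+\beta)/2\in(\frac12,1)$. By \eqref{eq:embed}, $g$ is the
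Fourier transform of the $L^2(S^2)$-valued function $G$ given by
$G(\epsilon)=\epsilon\phi(\epsilon\,\cdot)$ for $\epsilon>0$ and
$G(\epsilon)=0$ for $\epsilon\le0$. By Assumption~\ref{ass:ir}, $G$ is
continuous with compact support, and
$|G^{(m)}(\epsilon)|\le C\epsilon^{\mu-m}$ for $\epsilon>0$ and
$m\le3$. We claim that
\begin{equation}\label{eq:pointwise}
  |g^{(l)}(x)|\le C(1+|x|)^{-1-\mu-l}\quad(l=0,1),\qquad
  \int_\R g(x)\,\dd x=0 .
\end{equation}
Both $g$ and $g'$ are bounded, so let $|x|\ge1$. Take a smooth function
$\theta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and insert
$1=\theta(|x|\epsilon)+(1-\theta(|x|\epsilon))$ in
$\int_0^\infty\e^{-\ii\epsilon x}\epsilon^lG(\epsilon)\,\dd\epsilon$.
Estimate the first part directly and integrate the second by parts
three times. Since $\mu+l<2$, this gives
\[
  |g^{(l)}(x)|\le C\int_0^{2/|x|}\epsilon^{\mu+l}\,\dd\epsilon
  +\frac{C}{|x|^3}\int_{1/|x|}^\infty\epsilon^{\mu+l-3}\,\dd\epsilon
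  \le C|x|^{-1-\mu-l}.
\]
In particular $g$ is integrable, and $\int g=\sqrt{2\pi}\,G(0)=0$ by
Fourier inversion. This proves \eqref{eq:pointwise}.

Because $\mu+\frac12=1+\frac\beta2$, the bound \eqref{eq:tail} follows
by integration. So does
\begin{equation}\label{eq:half}
  \int_\R(1+|y|)^{1/2}|g(y)|\,\dd y<\infty .
\end{equation}
This implies \eqref{eq:h}, since
$|h(u)|\le\int|g(x-u)|\,|g(x)|\,\dd x$ and
$1+|u|\le(1+|x-u|)(1+|x|)$.

For \eqref{eq:cross} we use that $g$ has mean zero. Let $f=1_{<-u}\,g$.
By \eqref{eq:pointwise}, $\|f\|_{L^1}\le C(1+u)^{-\mu}$, and the total
variation of $f$ is
\[
  V=|g(-u)|+\int_{-\infty}^{-u}|g'(x)|\,\dd x\le C(1+u)^{-1-\mu}.
\]
Bounding a minimum by the geometric mean, we get
\[
  \|f(\cdot+y)-f\|_{L^1}\le\min\{2\|f\|_{L^1},|y|V\}
  \le C|y|^{1/2}(1+u)^{-\mu-1/2}.
\]
Since $\int g=0$, we have
$\langle f,g_s\rangle=\int(f(s+y)-f(s),g(y))\,\dd y$. Hence, by
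\eqref{eq:half},
\[
  \int_\R|\langle f,g_s\rangle|\,\dd s
  \le\int_\R\|f(\cdot+y)-f\|_{L^1}\,|g(y)|\,\dd y
  \le C(1+u)^{-\mu-1/2},
\]
which is \eqref{eq:cross}. \qed

\section{Ground state photons and wave operators}\label{app:gs}

The two arguments below are the usual ones, the pull-through formula
and Cook's method.

\begin{proof}[Proof of Lemma \ref{lem:gs}]
Let $a_k$ be the pointwise annihilation operator, defined on the
$m$-photon components by
$(a_k\xi)^{(m)}=\sqrt{m+1}\,\xi^{(m+1)}(k,\cdot)$. If
$\xi\in\Dom H=\Dom H_\res$, then $\int|k|\,\|a_k\xi\|^2\dd k<\infty$,
so $a_k\xi\in\HH$ for almost every $k$. If also $H\xi\in\Dom H$, then
for almost every $k$
\[
  a_k\xi\in\Dom H,\qquad (H+|k|)\,a_k\xi=a_kH\xi-\la\phi(k)D\xi .
\]
Indeed, the identity holds component by component. It therefore holds
weakly against the vectors of $\Dom H_\res$ with finitely many photons,
and these form a core for $H$.

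Put $\xi(k_1,\dots,k_m)=a_{k_1}\cdots a_{k_m}\Psi_\gs$. By induction on
$m$, for almost all momenta this vector lies in $\Dom H$ and
\[
  \Big(H-E_\gs+\sum_j|k_j|\Big)\xi(k_1,\dots,k_m)
  =-\la\sum_j\phi(k_j)\,D\,\xi\big((k_l)_{l\ne j}\big).
\]
Let $w=|\la|\,\|D\|\,|\phi|/\omega\in\hh$. Since $H\ge E_\gs$, a second
induction gives $\|\xi(k_1,\dots,k_m)\|\le w(k_1)\cdots w(k_m)$. The
zero-photon component of $\xi(k_1,\dots,k_m)$ is
$\sqrt{m!}\,\Psi_\gs^{(m)}(k_1,\dots,k_m)$. Hence
$\|\Psi_\gs^{(m)}\|\le\|w\|^m/\sqrt{m!}$, and $\Psi_\gs\in\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
For $A=a^*(f_1)\cdots a^*(f_m)$, the vector under the limit in
\eqref{eq:wave} is $U_t^*A\gamma_t$. Its norm is at most
$\|(N+m)^{m/2}\Psi_\gs\|\prod_j\|f_j\|$ for all $t$, so it suffices to
prove convergence for $f_j\in C_0^\infty(\R^3\setminus\{0\})$. Two
integrations by parts in $|k|$ then give
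$\langle g_t,f_j\rangle=O(t^{-2})$. Moreover
\[
  [L_t,A]=\la D\sum_j\langle g_t,f_j\rangle\prod_{l\ne j}a^*(f_l).
\]
So $\|[L_t,A]\gamma_t\|$ is integrable, and the limit exists by
\eqref{eq:heis}.

Let $A'$ be a second such product. After normal ordering,
$A'^*A-\langle A'\Omega,A\Omega\rangle$ is a sum of monomials, each
with an annihilation operator at its right end or a creation operator
at its left end. By \eqref{eq:weak},
$\|a(f)\gamma_t\|=\|a(\e^{-\ii t\omega}f)\Psi_\gs\|\to0$. All moments
of $N$ in $\gamma_t$ are finite and independent of $t$. Therefore
$\langle A'\gamma_t,A\gamma_t\rangle\to\langle A'\Omega,A\Omega\rangle$,
so $W_+$ is well defined and isometric.
\end{proof}

\end{document}
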